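\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
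\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\fK}{f_{/K}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Symb}{Symb}
\DeclareMathOperator{\Mel}{Mel}
\DeclareMathOperator{\BC}{BC}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\title{Base-change of overconvergent modular symbols:\\ period relations and unconditional $p$-adic Artin formalism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
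\maketitle

\begin{abstract}
Let $K$ be an imaginary quadratic field and $p$ any prime. We prove a period relation over the eigencurve: the line bundle of base-change Bianchi eigensymbols is canonically the tensor product of the plus and minus line bundles of eigensymbols over $\Q$. Let $f$ be a finite slope cuspidal eigenform of weight at least $2$, new away from $p$ and without CM by $K$. (1) We construct the three-variable $p$-adic $L$-function through the base-change of $f$ with no regularity, decency or $\Sigma$-smoothness hypothesis, and determine its periods. (2) We show that its specialisation at $f$ is non-zero, even if $f$ is critical. (3) We prove $p$-adic Artin formalism as an exact identity, with no non-vanishing hypothesis. The same results hold at smooth non-classical points. For ordinary forms we also prove an integral version of the period relation.
\end{abstract}

\section{Introduction}

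Let $f$ be a cuspidal eigenform of weight $k+2\geq 2$ and finite slope at $p$, new at the primes dividing its tame level $N$. Let $K$ be an imaginary quadratic field, with discriminant $-d$ and quadratic character $\chi$, and suppose that $f$ does not have CM by $K$. The base-change $\fK$ is then a Bianchi cusp form. If its slope is small, Williams \cite{Wil17} attaches to it a two-variable $p$-adic $L$-function. Barrera Salazar and Williams \cite{BW21} interpolate these functions along the eigencurve near $f$. By specialising the resulting three-variable function, they obtain a $p$-adic $L$-function when $\fK$ is critical.

Their main theorem has three hypotheses. The form $\fK$ must be $p$-regular; $f$ must be decent, which for critical $f$ means that its adjoint Selmer group vanishes; and $\fK$ must be \emph{$\Sigma$-smooth}, meaning that only base-change components of the parallel weight Bianchi eigenvariety pass through it. Their $p$-adic Artin formalism assumes in addition that both sides of the identity are non-zero, and holds up to a scalar. Since then, Betina and Williams \cite{BetW21} have treated irregular forms when $p$ splits in $K$, and decency has become a theorem through the work of Newton and Thorne \cite{NT23}. We know of no critical form, however, for which $\Sigma$-smoothness has been verified.

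\subsection{Our results}
We remove all of these hypotheses. Let $\CC$ be the reduced eigencurve of tame level $\Gamma_1(N)$, and write $\rho_x$ for the Galois representation at $x\in\CC$. By a classical point we always mean one of weight at least $2$. Let $\UU\subset\CC$ be the Zariski-open set of points $x$ such that:
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(a)] $\rho_x|_{G_K}$ is absolutely irreducible;
\item[(b)] on each irreducible component through $x$, the classical points are new at the primes dividing $N$;
\item[(c)] $x$ is classical, or $\CC$ is smooth at $x$.
\end{itemize}
Every $f$ as above gives a point of $\UU$; for (b), see \cite[Lem.~2.7]{Bel12} or the proof of \cite[Prop.~3.5]{BW21}. We work over the whole of $\UU$, and $p$ may be split, inert or ramified in $K$.

\subsection{The period relation}
Overconvergent eigensymbols over $\Q$ of sign $\pm$ form line bundles $\EE^\pm$ on $\UU$. Overconvergent Bianchi eigensymbols with the base-change eigenvalues form a sheaf $\EE_K$. Our central result, Thm.~\ref{thm:period}, is that classical base-change extends to an isomorphism
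\[
\BC:\EE^+\otimes\EE^-\xrightarrow{\ \sim\ }\EE_K .
\]
It is not hard to define $\BC$ as a meromorphic map (\S\ref{sec:families}). The work lies in showing that it has neither zeros nor poles, and we do this with no information on the geometry of the Bianchi eigenvariety.

Zeros are excluded by a simultaneous non-vanishing theorem for Dirichlet twists of overconvergent symbols (Thm.~\ref{thm:twists}). Poles are excluded by a Rankin--Selberg formula. This formula has two denominators: one comes from the ramification of $\CC$ over weight space, and the other from holomorphic projection. We show in \S\ref{sec:RS} that Kim's pairing on modular symbols cancels both.

\subsection{Applications to $p$-adic $L$-functions}
Put $\Gamma=\Gamma_1(N)\cap\Gamma_0(p)$, and write $\XX(G)$ for the rigid space of characters of $G$. Let $V\subset\UU$ be an affinoid open on which $\EE^\pm$ have generators $\Psi^\pm$. Their Mellin transforms give the usual two-variable $p$-adic $L$-function $\LL_p(V)$ over $\Q$ and its twist $\LL_p^\chi(V)$. At a classical point $y$ of level $\Gamma$, the symbol $\Psi_y^\pm$ specialises to $c_y^\pm$ times the complex modular symbol of $f_y$ of sign $\pm$. The numbers $c^\pm_y$ are non-zero if $f_y$ is non-critical, and zero otherwise. Let $\phi$ be a finite order Hecke character of $K$ with conductor prime to $p$.

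\begin{introthm}\label{A}
There is a rigid analytic function $\LL_{p,K}^\phi$ on $V\times\XX(\Cl_K(p^\infty))$, canonically attached to $\Psi^+\otimes\Psi^-$, with the following property. For every classical $y\in V$ of level $\Gamma$ and weight $k_y+2$, and every Hecke character $\varphi$ of conductor dividing $p^\infty$ and infinity type $(0,0)\leq(a,b)\leq(k_y,k_y)$,
\[
\LL_{p,K}^\phi(y,\varphi)=c_y^+c_y^-\Big(\prod_{\p|p}Z_\p(\varphi\phi)\Big)A_y(\varphi,\phi)\,\Lambda(f_{y/K},\varphi\phi).
\]
The Euler-type factors $Z_\p$ and the non-zero scalars $A_y$ are those of \S\ref{sec:interp}.
\end{introthm}

Thus the periods left unspecified in \cite[Thm.~A]{BW21} are the products of the periods over $\Q$. The formula places no condition on the base-change $f_{y/K}$. For $\phi$ trivial, put $\LL_{p,K}=\LL_{p,K}^\phi$ and $L_p(x_{/K})=\LL_{p,K}(x,-)$.

\begin{introthm}\label{B}
For every $x\in\UU$, the function $L_p(x_{/K})$ is not identically zero. If $f$ has level $\Gamma$ and is critical, then $\fK$ is critical, and $L_p(\fK)$ vanishes at all the characters $\varphi$ of Thm.~\ref{A}.
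\end{introthm}

The first assertion was conjectured for classical $x$ in \cite[\S7.4]{BW21}. The second rules out the alternative (i-b) of \cite[\S7.5]{BW21}.

Let $\LL_{p,K}^{\mathrm{cyc}}$ be the restriction of $\LL_{p,K}$ to the cyclotomic line. The function $\LL_p^\chi(V)$ interpolates the series $\sum a_n(f_y)\chi(n)n^{-s}$, which can lack Euler factors at the primes dividing $(N,d)$. Let $P$ be the product of the missing Euler polynomials (\S\ref{sec:interp}), so that $P=1$ if $(N,d)=1$.

\begin{introthm}\label{C}
On $V\times\XX(\Z_p^\times)$ we have
\[
P\cdot\LL_{p,K}^{\mathrm{cyc}}=\LL_p(V)\cdot\LL_p^\chi(V).
\]
In particular this identity holds at each $x\in\UU$. If $p\leq3$, both sides are non-zero at each $x$.
\end{introthm}

The introduction of \cite{BW21} asks for an integral form of this factorisation. We obtain one for ordinary forms. Let $\cO$ be the ring of integers of a large $p$-adic field. Call an eigensymbol \emph{primitive} if its values are $\cO$-valued measures and it is non-zero modulo the maximal ideal.

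\begin{introthm}\label{D}
Let $f$ be ordinary of level $\Gamma$. Suppose that $(N,d)=1$, that $p\nmid 6d\cdot\#\Cl_K\cdot\#(\Z/N)^\times$, that $\bar\rho_f|_{G_K}$ is absolutely irreducible, and that $\bar\rho_f$ is $p$-distinguished. If $\Psi_f^\pm$ are primitive, then so is $\BC(\Psi_f^+\otimes\Psi_f^-)$. Hence Thm.~\ref{C} holds at $f$, up to $\cO^\times$, for the integrally normalised $p$-adic $L$-functions. Moreover, the measure $L_p(\fK)$ is non-zero modulo the maximal ideal of $\cO$.
\end{introthm}

Tilouine and Urban \cite{TU} prove an integral period relation of this kind without assuming ordinarity. Their proof uses the theorem of Cornut and Vatsal. It requires, among other things, trivial nebentypus, minimality, $p$ larger than the weight, and an odd number of inert primes in $N$. Thm.~\ref{D} needs none of these four conditions.

We comment on the origins of our methods. The $p$-adic Rankin--Selberg method is due to Hida \cite{Hid85} and Panchishkin. It is developed for families in \cite{Urb14,Loe18}, and for $\GL_2\times\mathrm{GU}(1)$ in \cite{BL,Dis}. The resulting functions are normalised by Petersson norms, and in general they are only meromorphic along the family. The pairing is due to Kim \cite{Kim06}, and its relation to ramification was studied by him and by Bella\"iche \cite{Bel21}. For classical weight two symbols, He and Yan \cite{HY} recently proved residual non-vanishing of twists in the $2$- and $3$-power cyclotomic towers. We use the same towers and the same Galois trace, which goes back to Washington \cite{Was78}. In place of their theorem on cusps we use a limit formula (Lem.~\ref{lem:limit}), which applies to distribution-valued symbols and over $K$. Earlier results on residual non-vanishing of Bianchi $p$-adic $L$-functions are due to Kwon \cite{Kwo}.

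Two things are not proved here. For $p\geq5$ and $f$ critical, we do not show that the \emph{cyclotomic restriction} of $L_p(\fK)$ is non-zero, which is also conjectured in \cite{BW21}; Thm.~\ref{C} makes this equivalent to $L_p(f)L_p^\chi(f)\neq0$. We also do not treat singular points of $\CC$ other than the classical ones.

\section{Modular symbols and $p$-adic $L$-functions}

We fix an isomorphism $\overline{\Q}_p\cong\C$. Coefficient fields are finite extensions $L$ of $\Q_p$, enlarged as needed. We write $\mathcal{W}=\XX(\Z_p^\times)$, and normalise the weight map $x\mapsto\kappa_x$ of $\CC$ so that forms of level $\Gamma$ and weight $k+2$ lie over $z^k$. Let $\bk\in\cO(\mathcal W)$ be the function $\kappa\mapsto\kappa'(1)$, and let $\alpha\in\cO(\CC)^\times$ be the $U_p$-eigenvalue.

\subsection{Overconvergent symbols}
Let $F$ be $\Q$ or $K$, put $\cO_p=\cO_F\otimes\Z_p$, and let $\Nm$ be the norm from $F$ to $\Q$. Let $\Delta_0=\mathrm{Div}^0(\mathbf{P}^1(F))$, and write $\{r,s\}=(s)-(r)$. For $\kappa\in\mathcal W$, let $\DD_\kappa$ be the space of locally analytic distributions on $\cO_p$, with the action
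\[
\big(\mu|\mat abce\big)(\zeta)=\mu\Big(\kappa(\Nm(a+cz))\,\zeta\big(\tfrac{b+ez}{a+cz}\big)\Big).
\]
For an affinoid $\Sigma\subset\mathcal W$ we have the analogous module $\DD_\Sigma$. Matrices act on $\Psi\in\Hom(\Delta_0,\DD_\kappa)$ by $(\Psi|\gamma)(\delta)=\Psi(\gamma\delta)|\gamma$.

Over $\Q$, let $\Symb^\pm(\DD_\kappa)$ be the $\Gamma$-invariant symbols on which $\iota=\mat100{-1}$ acts by $\pm1$. Let $\theta=\theta_p\theta^p$ be a primitive Dirichlet character, where $\theta_p$ has $p$-power conductor and $\theta^p$ has conductor $C$ prime to $p$. Put
\[
\Mel^\theta(\Psi)(\xi)=\sum_{a\bmod C}\theta^p(a)\big(\Psi|\mat1a0C\big)\{0,\infty\}\big(\theta_p\xi\mathbf 1_{\Z_p^\times}\big).
\]

Over $K$, let $\Symb_K(\DD_\kappa)=\mathrm H^1_{\mathrm c}(Y,\DD_\kappa)$. Here $Y$ is the Bianchi threefold with Iwahori level at each $\p|p$ and level $U_1(\n)$ elsewhere, where $\n$ is the tame conductor of the base-change forms under study. An element is a tuple $(\Psi^i)_{i\in\Cl_K}$ of symbols, each invariant under a congruence subgroup. The Mellin transform $\Mel(\Psi)$ is the distribution on $\Cl_K(p^\infty)$ whose restriction to the $i$th fibre over $\Cl_K$ is given by $\Psi^i\{0,\infty\}|_{\cO_p^\times}$. See \cite[\S2.4]{BW21} for this and for the twisted transform $\Mel^\phi$.

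In both cases, $\spe$ denotes the specialisation map from weight $z^k$ to classical symbols.

\subsection{Interpolation}\label{sec:interp}
Let $f$ be as in the introduction, of level $\Gamma$. Its base-change $\fK$ has $U_\p$-eigenvalue $\alpha_\p=\alpha^{f_\p}$, where $f_\p$ is the residue degree. Put
\[
\Phi_f\{r,s\}(\zeta)=\int_r^sf(\tau)\zeta(-\tau)\,d\tau,\qquad \Phi_f=\Phi_f^++\Phi_f^-,
\]
and let $\Phi_{\fK}$ be the complex Bianchi symbol of \cite{Wil17}. Each of $\Phi_f^\pm$ and $\Phi_{\fK}$ spans its Hecke eigenspace; this is true for irregular forms too.

We identify a Hecke character $\varphi$ of infinity type $(a,b)$ with its $p$-adic avatar. Let $L(\fK,\varphi)$ be the value at $s=1$ of $\sum_\fa c(\fa,\fK)\varphi(\fa)\Nm(\fa)^{-s}$, and put $\Lambda(\fK,\varphi)=a!\,b!\,(2\pi i)^{-a-b-2}L(\fK,\varphi)$. Similarly, let $\Lambda(f,\theta,j)$ be $j!\,(2\pi i)^{-j-1}$ times the value of $\sum a_n(f)\theta^{-1}(n)n^{-s}$ at $s=j+1$.

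Let $\Psi_K$ and $\Psi^\pm$ be overconvergent eigensymbols with the eigenvalues of $\fK$ and $f$, and put $\Psi=\Psi^++\Psi^-$. Write $\spe(\Psi_K)=c\,\Phi_{\fK}$ and $\spe(\Psi^\pm)=c^\pm\Phi_f^\pm$. The following formulas use only the eigenvalues at $p$ and these specialisations, so they hold for all slopes. For $\varphi$ of conductor $\ff|p^\infty$ and infinity type $(0,0)\le(a,b)\le(k,k)$, we have by \cite[Thm.~7.4]{Wil17} and \cite[\S2.4]{BW21}
\begin{equation}\label{eq:intK}
\Mel^\phi(\Psi_K)(\varphi)=c\,(-1)^kA(\varphi,\phi)\,\alpha_\ff^{-1}\Big(\prod_{\p|p}Z_\p(\varphi\phi)\Big)\Lambda(\fK,\varphi\phi).
\end{equation}
Here $Z_\p(\varphi\phi)=1-(\alpha_\p\varphi\phi(\p))^{-1}$ if $\p\nmid\ff$, and $Z_\p=1$ otherwise. For $\theta$ of conductor $Cp^n$ and $0\le j\le k$, we have by \cite{MTT86}
\begin{equation}\label{eq:intQ}
\Mel^\theta(\Psi)(z^j)=c^\pm A(\theta,j)\,\alpha^{-n}\big(1-\theta(p)p^j/\alpha\big)\Lambda(f,\theta,j),\qquad\pm1=\theta(-1)(-1)^j.
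\end{equation}
The constants $A$ are non-zero and independent of $f$ and $k$. If $p\nmid6d$ and $a=b=j=0$, each is a $p$-adic unit times the Gauss sum of the $p$-part of the character.

For a prime $q|(N,d)$, with $q\cO_K=\q^2$, write the Euler polynomial of $\fK$ at $\q$ as $(1-a_q(f)X)P_q(X)$. Put
\[
P(\varphi)=\prod_{q|(N,d)}P_q\big(\varphi(\q)/q\big).
\]
Classical Artin formalism says that $P\cdot\Lambda(\fK,-)$, at characters factoring through the norm, is the product of two of the values $\Lambda(f,-,j)$. The constants in \eqref{eq:intK} and \eqref{eq:intQ} are compared in \cite[\S7.3]{BW21}, and we use the result in the following form. There is a normalising factor $\omega=\omega_0(-1)^k\alpha^{n_0}$, with $\omega_0\in\overline\Q^\times$ and $n_0\in\Z$ depending only on $K$ and $p$, such that
\begin{equation}\label{eq:artinconst}
\big(P\cdot\Mel(\Psi_K)\big)(\xi\circ\Nm)=\omega^{-1}c\cdot\Lambda_f(\xi),\qquad
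\Mel(\Psi)(\xi)\Mel^\chi(\Psi)(\xi)=c^+c^-\cdot\Lambda_f(\xi).
\end{equation}
Here $\xi=\xi_0z^j$, with $0\le j\le k$ and $\xi_0$ of finite order and large conductor, and $\Lambda_f(\xi)$ is a non-zero multiple of $\Lambda(f,\xi_0,j)\Lambda(f,\xi_0\chi,j)$. The constant $\omega_0$ is a $p$-adic unit if $p\nmid 6d$. We regard $\omega$ as a unit on $\CC$. In Thm.~\ref{A} we take $A_y(\varphi,\phi)=(-1)^{k_y}\omega(y)A(\varphi,\phi)\alpha_\ff(y)^{-1}$.

For each $f$ there is a $\xi$ with $\Lambda_f(\xi)\neq0$. Indeed, take $j=k$, and use the Euler product if $k\ge2$, \cite{JS76} if $k=1$, and \cite{Roh84} if $k=0$.

\section{Families of eigensymbols}\label{sec:families}

\subsection{Local structure over $\Q$}\label{sec:local}
Let $x\in\UU(L)$ and $\kappa=\kappa_x$. Let $R$ and $T$ be the completed local rings of $\mathcal W$ at $\kappa$ and of $\CC$ at $x$, and let $\pi$ be a uniformiser of $R$. Let $M^\pm$ and $S$ be the completions at $x$ of the finite slope families of overconvergent symbols and of overconvergent modular forms. These are finite free $R$-modules. Their reductions modulo $\pi$ are the generalised $x$-eigenspaces in weight $\kappa$.

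We use Bella\"iche's comparison theorem (\cite[Thm.~3.30]{Bel12}, \cite[Ch.~7]{Bel21}). At any point of $\CC$ with irreducible Galois representation, it says that the local ring acts faithfully on all three families, and that the three generalised eigenspaces have the same dimension.

Suppose that $\bk(\kappa)=k\in\Z_{\ge0}$, and put $\kappa'=\kappa z^{-2k-2}$. Let $x'$ be the eigensystem obtained from $x$ by dividing each $T_q$-eigenvalue by $q^{k+1}$ and $\alpha$ by $p^{k+1}$. The dual of $(d/dz)^{k+1}$ embeds $\DD_{\kappa'}$ in $\DD_\kappa$, as the annihilator of the locally polynomial functions of degree at most $k$. On modular forms we have the operator $\Theta^{k+1}$, where $\Theta=q\,d/dq$. Let
\[
J^\pm\subset M^\pm/\pi M^\pm,\qquad J\subset S/\pi S
\]
be the images of the generalised $x'$-eigenspaces under these maps. They are $T$-submodules, and the comparison theorem at $x'$ gives
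\begin{equation}\label{eq:dimJ}
\dim J\le\dim J^+=\dim J^-.
\end{equation}
The submodule $J^\pm$ is the kernel of specialisation to classical symbols. A classical point is \emph{critical} if $J^\pm\neq0$.

\begin{lemma}\label{lem:local}
The $R$-algebra $T$ is generated by one element, and $M^\pm$ are free of rank one over $T$. In particular $T$ is Gorenstein, and the $T$-submodules of $M^\pm/\pi M^\pm$ are totally ordered by inclusion.
\end{lemma}

\begin{proof}
The last sentence follows from the first, as $T/\pi T\cong L[X]/(X^e)$. Suppose that $x$ is smooth. Then $T/R$ is a totally ramified extension of discrete valuation rings, and $M^\pm$ are torsion-free over $T$. Their rank is one by condition (b) and multiplicity one at classical points of small slope.

Suppose that $x$ is classical and non-critical. Then $M^\pm/\pi M^\pm$ embeds in the classical generalised eigenspace. This space is a line, except for irregular forms, where it is a plane on which $U_p$ is not semisimple. So $M^\pm$ is cyclic over $R[U_p]$ by Nakayama's lemma, and $T=R[U_p]$ by faithfulness.

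Finally, critical points are smooth by \cite[Thm.~2.16]{Bel12}, provided that $\mathrm H^1_f(\Q,\ad\rho_x)=0$. By \cite[Thm.~5.4]{NT23}, this group vanishes for every newform without CM by a subfield of $\Q(\mu_{p^\infty})$. That covers our case, since $p$ splits in the CM field of a critical CM form. As \cite{Bel12} works at level $\Gamma$, we recall the argument, which allows any nebentypus at $p$.

The point $x$ has slope $k+1$ and $x'$ is ordinary. So $\rho_x|_{G_{\Q_p}}=\chi_0\oplus\chi_1$, where $\chi_0$ has Hodge--Tate weight $0$ and $\chi_1$ is crystalline with Frobenius eigenvalue $\alpha$. Along a tangent vector at $x$, the Sen weight $0$ is constant and the crystalline period of $\chi_1$ lifts \cite[Thm.~3.3.3]{BC09}. Hence the vector is determined by its class in $\mathrm H^1(\Q,\ad\rho_x)$. Moreover, the components of this class at $p$ in $\Hom(\chi_0,\chi_0)$, $\Hom(\chi_1,\chi_0)$ and $\Hom(\chi_1,\chi_1)$ lie in $\mathrm H^1_f$. Away from $p$ we have $\mathrm H^1=\mathrm H^1_f$ by purity. So the tangent space embeds in $\mathrm H^1(\Q_p,\chi_1\chi_0^{-1})$, which is a line.
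\end{proof}

\subsection{The sheaves of eigensymbols}
For $q\neq p$, the inertial type at $q$ is locally constant on $\UU$, and by purity the monodromy operator does not degenerate at classical points. Hence $\n$ is constant on each connected component of $\UU$ (compare \cite[Prop.~3.5]{BW21}). At smooth points and at classical points, the invariants of inertia form a direct summand of the family of Galois representations. So the coefficients of $P_q$ are analytic on $\UU$, and $P$ is analytic on $\UU\times\XX(\Cl_K(p^\infty))$. We work on one connected component at a time, and write $\varepsilon$ for its tame nebentypus.

Base-change sends $T_\q$, for $\q\nmid Npd$, to $\tr\rho(\Frob_\q)\in\cO(\UU)$, and sends $U_\p$ to $\alpha^{f_\p}$. By \cite[\S4]{Han17}, $\UU$ has an admissible cover by affinoids $V$ over affinoids $\Sigma\subset\mathcal W$ on which our spaces have slope $\le h$ decompositions, with $h$ at least twice the slopes on $V$. The slope $\le h$ parts of the spaces of symbols are finite projective over $\cO(\Sigma)$, and their fibre at $\kappa$ embeds in the symbols of weight $\kappa$ (see \cite[\S4.2]{BW21}).

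\begin{definition}
Let $\EE_K(V)\subset\Symb_K(\DD_\Sigma)^{\le h}\otimes_{\cO(\Sigma)}\cO(V)$ be the submodule on which each $T_\q$ and $U_\p$ acts as multiplication by its image in $\cO(V)$. Define $\EE^\pm(V)$ in the same way over $\Q$.
\end{definition}

Kernels commute with flat base change, so these modules glue to torsion-free coherent sheaves on $\UU$. A section $\Psi$ specialises at $y$ to an eigensymbol $\Psi_y$ of weight $\kappa_y$.

The completed stalk of $\EE^\pm$ at $x$ is $\Hom_T(\Hom_R(M^\pm,R),T)$. By Lem.~\ref{lem:local}, the $T$-module $\Hom_R(M^\pm,R)$ is free of rank one. So $\EE^\pm$ is a line bundle, and a generator $\Psi^\pm$ at $x$ has $\Psi_x^\pm\ne0$. The operators $U_q$ for $q|N$ preserve $\EE^\pm$, so $\Psi_x^\pm$ is an eigenvector for them too. As $\Psi_x^\pm$ spans the smallest non-zero submodule of $M^\pm/\pi M^\pm$, at a classical point it specialises to zero exactly when $x$ is critical.

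Outside a discrete set, the fibre of $\EE_K$ at $y$ is the full $y$-eigenspace in $\Symb_K(\DD_{\kappa_y})$. Indeed, $\mathrm H^1_{\mathrm c}(Y,\DD_\Sigma)^{\le h}$ commutes with specialisation away from the support of the torsion in $\mathrm H^2_{\mathrm c}(Y,\DD_\Sigma)^{\le h}$, and the kernel of a map of finite $\cO(V)$-modules commutes with specialisation at all but finitely many points.

Call $y$ \emph{very classical} if it lies outside this discrete set and is a $p$-stabilised form of level $\Gamma$ and slope less than $(k_y+1)/2$. At such points the three eigenspaces are lines, by the control theorems. Each irreducible component of $\CC$ contains a point of integer weight, where classical points of bounded slope accumulate. So for every $k_0$, the very classical points with $k_y\ge k_0$ are Zariski-dense in each irreducible component of $\UU$.

\begin{proposition}\label{prop:mero}
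There is a unique meromorphic map $\BC:\EE^+\otimes\EE^-\to\EE_K$ such that $\Psi_K=\BC(\Psi^+\otimes\Psi^-)$ satisfies
\begin{equation}\label{eq:spBC}
\spe(\Psi_{K,y})=\omega(y)\,c_y^+c_y^-\,\Phi_{f_{y/K}}
\end{equation}
at all very classical $y$ of large weight. It is generically an isomorphism. With $\Psi=\Psi^++\Psi^-$, we have
\begin{equation}\label{eq:artin}
\big(P\cdot\Mel(\Psi_K)\big)(\xi\circ\Nm)=\Mel(\Psi)(\xi)\Mel^\chi(\Psi)(\xi)\qquad\text{for all }\xi\in\XX(\Z_p^\times).
\end{equation}
Let $\ell\neq p$ be prime, let $\eta$ be a Dirichlet character of large $\ell$-power conductor, and put $\phi(\fa)=\eta^{-1}(\Nm\fa)$. Then for each $j\ge0$ there is an analytic function $b$ on $\UU$ with
\begin{equation}\label{eq:twisted}
b\cdot\Mel^\phi(\Psi_K)(\Nm^j)=\Mel^\eta(\Psi)(z^j)\Mel^{\eta\chi}(\Psi)(z^j).
\end{equation}
If $j=0$, $(N,d)=1$ and $p\nmid 6d$, the values of $b$ at ordinary points are $p$-adic units.
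\end{proposition}

\begin{proof}
As $\chi$ is odd, the right side of \eqref{eq:artin} is bilinear in $\Psi^+$ and $\Psi^-$. Let $y$ be very classical of large weight. The $L$-value at $s=1$ of the newform underlying $f_{y/K}$ is non-zero, by the functional equation and the Euler product. The factors $P(1)$ and $Z_\p(1)$, and those coming from $p$-stabilisation, are non-zero because the Frobenius eigenvalues have large complex absolute value. By \eqref{eq:intK}, the map $P(1)\Mel(-)(1):\EE_K\to\cO_\UU$ is non-zero on the fibre at $y$, which is a line. It is therefore generically an isomorphism. We define $\BC$ by imposing \eqref{eq:artin} for the trivial character $\xi$.

At such a $y$, let $\Psi'$ be the eigenlift of $\omega(y)c_y^+c_y^-\Phi_{f_{y/K}}$. By \eqref{eq:artinconst}, the identity \eqref{eq:artin} holds for $\Psi'$ and $\Psi_y$ at all sufficiently ramified critical $\xi$. Both sides are distributions of order less than $k_y+1$, so it holds for all $\xi$. Taking $\xi$ trivial gives $\Psi'=\Psi_{K,y}$. This proves \eqref{eq:spBC}. Uniqueness and \eqref{eq:artin} follow by Zariski-density.

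Finally, compare \eqref{eq:intK} with \eqref{eq:intQ} at the same points. This gives \eqref{eq:twisted}, where $b$ is the product of a non-zero constant, a power of $\alpha$, and the factors of $P(\phi\Nm^j)$ with $q\neq\ell$. The last assertion follows from the description of the constants in \S\ref{sec:interp}.
\end{proof}

\section{Non-vanishing of Mellin transforms}\label{sec:nonvan}

In this section $F$ is $\Q$ or $K$. The coefficient field $E$ is either a finite extension of $\Q_p$, or a finite field of characteristic $p$ with the trivial absolute value. The second case is needed only for Thm.~\ref{D}; there $\DD_\kappa$ denotes the dual of the locally constant functions $\cO_p\to E$. We fix a continuous, absolutely irreducible $\rho:G_F\to\GL_2(E)$, unramified almost everywhere.

Put $u(x)=\mat1x01$ and $\bar u(x)=\mat10x1$. For a rational prime $\ell$, a subscript $\ell$ indicates an adelic matrix that is trivial away from $\ell$.

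\subsection{Continuous symbols}
Let $\GL_2(F)$ act on additive maps $m:\Delta_0\to E$ by $m|\gamma=m\circ\gamma$. Call $m$ \emph{continuous} if it is bounded and $m|\gamma\to m$ uniformly as $\gamma\to1$ in the congruence topology of $\SL_2(F)$. Continuous symbols form a Banach space $\cS$, on which $\GL_2(F)$ acts by isometries. By strong approximation, the action of $\SL_2(F)$ extends to a continuous action of $\SL_2(\A_F^f)$.

There is $\sigma\in G_{F^{\mathrm{ab}}}$ with $\tr\rho(\sigma)\ne2$. Otherwise the normal subgroup $G_{F^{\mathrm{ab}}}$ would act unipotently, hence trivially, and $\rho$ would have abelian image. By Chebotarev's theorem, we can choose prime elements $\varpi_n\equiv1\bmod n!$ of $\cO_F$, positive if $F=\Q$, with $\tr\rho(\Frob_{\varpi_n})\to\tr\rho(\sigma)$.

The matrices in $M_2(\cO_F)$ of determinant $\varpi_n$ that are congruent to $1$ modulo $n!$ form $\Nm(\varpi_n)+1$ cosets $\Gamma(n!)\gamma_{n,i}$. Define
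\[
\cS_\rho=\Big\{m\in\cS:\ \textstyle\sum_im|\gamma_{n,i}\to\tr\rho(\sigma)\cdot m\ \text{ as }n\to\infty\Big\}.
\]
This is a closed subspace. Conjugation by a fixed element of $\GL_2(F)$ sends the $\gamma_{n,i}$ to coset representatives for a modulus that is smaller by a bounded factor. So $\cS_\rho$ is stable under $\GL_2(F)$, and hence under $\SL_2(\A_F^f)$.

By a \emph{$\rho$-symbol} we mean a symbol $\Psi:\Delta_0\to\DD_\kappa$ that is invariant under a congruence subgroup and satisfies $\sum_i\Psi|\gamma_{n,i}=\tr\rho(\Frob_{\varpi_n})\Psi$ for large $n$. For a test function $\zeta$, put $m_{\Psi,\zeta}(\delta)=\Psi(\delta)(\zeta)$. This map is bounded, since $\Delta_0$ is finitely generated over the congruence subgroup. As $\gamma\to1$ $p$-adically, $\gamma\cdot\zeta\to\zeta$ in a fixed Banach space of test functions. It follows that $m_{\Psi,\zeta}\in\cS_\rho$.

\begin{lemma}\label{lem:eis}
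Let $m\in\cS_\rho$. Suppose there is a cusp $r$ such that $m\{r,\gamma r\}\to0$ as $\gamma\to1$ in $\SL_2(F)$. Then $m=0$.
\end{lemma}

\begin{proof}
We have $m\{s,\gamma s\}=m\{r,\gamma r\}+(m|\gamma-m)\{r,s\}$, so the hypothesis holds uniformly for all cusps $s$.

We claim that $\gamma_{n,i}s\in\Gamma(n!)s$. Represent $s$ by a vector $v\in\cO_F^2$ whose entries generate an ideal prime to $n!\varpi_n$. One of the vectors $\gamma_{n,i}v$ and $\varpi_n^{-1}\gamma_{n,i}v$ generates the same ideal, and it is congruent to $v$ modulo $n!$. It is therefore in the $\Gamma(n!)$-orbit of $v$ locally everywhere. Strong approximation for the unipotent stabiliser of $v$ proves the claim.

Thus $\sum_im|\gamma_{n,i}-(\Nm(\varpi_n)+1)m\to0$. Since $\Nm(\varpi_n)\to1$ in $E$, we get $(\tr\rho(\sigma)-2)m=0$.
\end{proof}

Fix a rational prime $\ell$, possibly equal to $p$. For $x\in F\otimes\Q_\ell$, put $[x]_m=(m|u(x)_\ell)\{0,\infty\}$.

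\begin{lemma}\label{lem:limit}
Let $m\in\cS_\rho$, let $U\subset(\cO_F\otimes\Z_\ell)^\times$ be open, and let $n_i$ be a positive multiple of $i!$. If $[b/\ell^{n_i}]_m=0$ for all $b\in U$ and all $i$, then $m$ is fixed by $\bar u(1/b)_\ell$ for every $b\in U\cap F$.
\end{lemma}

\begin{proof}
The function $Z(g)=(m|g)\{0,\infty\}$ on $\SL_2(\A_F^f)$ is continuous, and is right-invariant under rational diagonal matrices. For $r\in F^\times$, the relation $\{0,\infty\}=\{r,\infty\}+\{0,r\}$ gives
\[
Z(g)=Z(g\,u(r))+Z(g\,\bar u(1/r)).
\]
Let $b\in U\cap F$ and $c=\ell^{n_i}$, and take $g=u(b/c)_\ell$ and $r=-b/c$. Then $Z(g)=0$. As $i\to\infty$, the number $c$ tends to $0$ at $\ell$ and to $1$ away from $\ell$. Hence $g\,u(r)\to u(b)_\ell\,u(-b)$.

The matrix $g\,\bar u(1/r)\mat{1/c}00c$ equals $\mat0b{-1/b}c$ at $\ell$, and tends to $\bar u(-1/b)$ away from $\ell$. Since $\mat0b{-1/b}0=\bar u(-1/b)u(b)\bar u(-1/b)$, its limit is $\bar u(-1/b)_\ell\,u(b)_\ell\,\bar u(-1/b)$.

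Put $m_b=m|u(b)_\ell$ and $m'_b=m|\bar u(-1/b)_\ell u(b)_\ell$. In the limit we obtain
\[
m_b\{-b,\infty\}=m_b'\{-b,0\}\qquad\text{for all }b\in U\cap F.
\]
As $b'\to b$ $\ell$-adically, we have $m_{b'}\to m_b$ and $m'_{b'}\to m_b'$ uniformly. Subtracting the identities for $b$ and $b'$ gives $(m_b-m_b')\{-b,-b'\}\to0$. Lem.~\ref{lem:eis} now shows that $m_b=m_b'$, which is the claim.
\end{proof}

\subsection{Untwisted transforms}

\begin{proposition}\label{prop:untwisted}
Let $\Psi$ be a non-zero $\rho$-symbol, invariant under $u(I)$ for an ideal $I$ prime to $p$. Suppose that for sufficiently divisible $n$ it is an eigenvector for $U_p^n=\sum_{a\in I/p^nI}\mat1a0{p^n}$. Then the restriction of $\Psi\{0,\infty\}$ to $\cO_p^\times$ is non-zero.
\end{proposition}

\begin{proof}
Suppose that the restriction is zero, and take $\ell=p$. Given a test function $\zeta$ and $b\in\cO_p^\times$, define $\zeta'$, supported on $b+p^n\cO_p$, by $\zeta'(b+p^nz)=\zeta(z)$. For $a\in I$ congruent to $b$ modulo $p^n$, we have
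\[
0=(\Psi|U_p^n)\{0,\infty\}(\zeta')=\Psi\{a/p^n,\infty\}\big(\zeta(z+(a-b)/p^n)\big).
\]
Let $a$ tend to $b$ at $p$ and to $0$ away from $p$. We find that $[b/p^n]_{m_{\Psi,\zeta}}=0$. By Lem.~\ref{lem:limit}, every $m_{\Psi,\zeta}$ is fixed by $\bar u(1)_p$.

On the other hand, $m_{\Psi,\zeta}|u(1)_p=m_{\Psi,\zeta(z-1)}$. So the space of all $m_{\Psi,\zeta}$ is a representation of $\SL_2(\Z)$, embedded at $p$, on which $\bar u(1)$ acts trivially. As $u(1)$ is conjugate to $\bar u(-1)$ in $\SL_2(\Z)$, it acts trivially as well. Hence each distribution $\Psi(\delta)$ is invariant under $z\mapsto z+1$. The Amice transform identifies $\DD_\kappa$ with an integral domain, so $\Psi(\delta)=0$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:inj}
A non-zero Hecke eigenclass $\Psi\in\Symb_K(\DD_\kappa)$ with absolutely irreducible Galois representation has $\Mel(\Psi)\neq0$.
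\end{corollary}

\begin{proof}
The ideals $(\varpi_n)$ and $(p^n)$ are principal, so their Hecke operators act on each component $\Psi^i$. Apply Prop.~\ref{prop:untwisted} to a non-zero component. The distribution $\Psi^i\{0,\infty\}$ is invariant under $\cO_K^\times$, so it remains non-zero on $\cO_p^\times/\cO_K^\times$.
\end{proof}

\subsection{Dirichlet twists}
From now on in this section, $F=\Q$. Let $\Psi$ be a symbol invariant under $u(\Z)$, and let $\theta$ be primitive of conductor $C$ prime to $p$. Put
\[
\Psi_\theta=\sum_{b\bmod C}\theta(b)\,\Psi|u(b/C),\qquad\Psi^{[C]}=\Psi\Big|\prod_{q|C}\Big(1-q^{-1}\sum_{b\bmod q}u(b/q)\Big).
\]
The usual Gauss sum identity gives $(\Psi_\theta)_{\theta^{-1}}=\theta(-1)C\,\Psi^{[C]}$. For a character $\xi$ we have $\Mel^\theta(\Psi)(\xi)=\xi(C)\Mel(\Psi_\theta)(\xi)$. Note also that $m_{\Psi|u(b/q^n),\zeta}=m_{\Psi,\zeta}|u(b/q^n)_q$ for $q\ne p$ and $b\in\Z$.

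\begin{lemma}\label{lem:ihara}
Let $\Psi$ be a non-zero $\rho$-symbol of level $\Gamma$ that is an eigenvector for all Hecke and diamond operators. Then $\Psi^{[C]}\neq0$ for every $C$ prime to $p$.
\end{lemma}

\begin{proof}
We deplete one prime $q$ at a time. Let $\Phi\neq0$ be the symbol obtained at the previous stage; it is still an eigenvector at $q$. With $v=\mat100{1/q}$, the Hecke relation at $q$ gives $\Phi^{[q]}=\Phi|(1+av+a'v^2)$ for some $a,a'\in E$.

Suppose this vanishes. Then for every $r$, the symbol $\Phi$ is a combination of the $\Phi|v^i$ with $i\geq r$, and so it is fixed by $u(q^{-r})$. Thus each $m=m_{\Phi,\zeta}$ is fixed by $u(\Q_q)$. It is also fixed by an open subgroup of $\SL_2(\Q_q)$, and hence by all of $\SL_2(\Q_q)$.

Modulo any open ball $B\subset E$ around $0$, the symbol $m$ is therefore invariant under a congruence subgroup of $\SL_2(\Z[1/q])$. On this subgroup, $\gamma\mapsto m\{\infty,\gamma\infty\}$ is a homomorphism to $E/B$ with finite image. Its kernel contains a congruence subgroup, by Serre's theorem \cite{Ser70}. Lem.~\ref{lem:eis} gives $m=0$, so $\Phi=0$, a contradiction.
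\end{proof}

Let $\ell=2$ if $p$ is odd, and $\ell=3$ if $p=2$. The only roots of unity in $\Z_\ell$ are then $\pm1$.

\begin{lemma}\label{lem:trace}
Let $m\in\cS_\rho$ satisfy $m|\iota=\pm m$. Suppose that $m$ is fixed by $u(1)_\ell$ but not by $u(1/\ell)_\ell$. Then there is $n_1$ such that
\[
\sum_{a\bmod\ell^n}\eta(a)[a/\ell^n]_m\neq0
\]
for every positive multiple $n$ of $n_1$ and every $\eta$ of conductor $\ell^n$ with $\eta(-1)=\pm1$.
\end{lemma}

\begin{proof}
Enlarge $E$ so that $\ell^r=\#\mu_{\ell^\infty}(E)$ is at least $3$. By hypothesis, there is a faithful character $\psi$ of $\ell^{-r}\Z/\Z$ such that $m_\psi=\sum_\beta\psi(\beta)\,m|u(\beta)_\ell$ is non-zero.

Suppose that the sum vanishes for some $\eta$ of conductor $\ell^n$, with $n\ge2r$. For $b\in\Z_\ell^\times$, multiply it by $\eta(b)^{-1}$ and take the trace from $E(\eta)$ to $E$. The trace of $\eta(a/b)$ is zero unless $a\in\pm b(1+\ell^{n-r}\Z_\ell)$. The two signs contribute equally, since $[-x]_m=\pm[x]_m$. As $2[E(\eta):E]\ne0$ in $E$ (finite $E$ will only be used for odd $p$, and we assume this), we obtain
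\[
\sum_{\beta\in\ell^{-r}\Z/\Z}\eta(1+\beta\ell^n/b)\,[b/\ell^n+\beta]_m=0.
\]
For $b$ in one residue class modulo $\ell^r$, the character $\beta\mapsto\eta(1+\beta\ell^n/b)$ equals $\psi$. On this class, $[b/\ell^n]_{m_\psi}=0$.

If the lemma fails, this happens for a sequence of exponents $n_i$ divisible by $i!$, and we may assume that the residue class is constant. By Lem.~\ref{lem:limit}, $m_\psi$ is fixed by $\bar u(\Z_\ell)$. The line $Em_\psi$ is also stable under $u(\ell^{-1}\Z_\ell)$. These two subgroups generate the perfect group $\SL_2(\Q_\ell)$, which must therefore fix $m_\psi$. But $u(1/\ell)_\ell$ acts on $m_\psi$ by $\psi(1/\ell)^{-1}\neq1$.
\end{proof}

\begin{theorem}\label{thm:twists}
Let $\Psi^\pm$ be as in Lem.~\ref{lem:ihara}, of sign $\pm$ and with non-zero $U_p$-eigenvalue. Let $\theta$ be a primitive Dirichlet character. If $E$ is $p$-adic, let $j$ be sufficiently large; if $E$ is finite, let $p$ be odd, $j=0$ and $\theta_p=1$. Then
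\[
\Mel^{\eta\theta}(\Psi^++\Psi^-)(z^j)\neq0
\]
for all sufficiently divisible $n$ and all $\eta$ of conductor $\ell^n$.
\end{theorem}

\begin{proof}
Absorbing the $\ell$-part of $\theta$ into $\eta$, we may assume that $\theta$ is unramified at $\ell$. Put $\Phi=(\Psi^\pm)_{\theta^p}$ and $\zeta_j=\theta_pz^j\mathbf 1_{\Z_p^\times}$. By Lem.~\ref{lem:ihara}, $\Phi^{[\ell]}\neq0$. So the test functions killed by all $\Phi^{[\ell]}(\delta)$ form a proper closed subspace $X$, which is stable under translation.

We claim that $\zeta_j\notin X$. If $E$ is $p$-adic, $X$ is stable under $d/dz$. If it contained infinitely many $\zeta_j$, it would contain all of them. It would then contain all functions supported on $\Z_p^\times$, and by translation all functions. If $E$ is finite and $\zeta_0\in X$, then summing translates shows that $X$ contains the constants. The $U_p$-eigenvalue relation then shows that it contains all locally constant functions. This proves the claim.

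Hence $m_{\Phi,\zeta_j}$ is not fixed by $u(1/\ell)_\ell$, and Lem.~\ref{lem:trace} applies to it. The sum in that lemma is a non-zero multiple of $\Mel^{\eta\theta}(\Psi^\pm)(z^j)$. The two choices of sign cover the two parities of $\eta$, and for each $\eta$ the symbol of the other sign contributes zero.
\end{proof}

\section{The Rankin--Selberg method over the eigencurve}\label{sec:RS}

For a form $h$ of weight $w$, put $(h|W_M)(\tau)=\tau^{-w}h(-1/M\tau)$. In weight $k+2$, put $\langle h_1,h_2\rangle_M=\int_{\Gamma_0(M)\backslash\mathcal H}\overline{h_1}h_2\,y^k\,dx\,dy$, where $\tau=x+iy$. We write $f^*$ for the form with the complex conjugate coefficients. The signs $\pm$ in front of the formulas of this section depend at most on $\varphi$ and on the parity of $k$.

\subsection{Kim's pairing}
The kernel $\kappa(1+Npzz')$ defines a pairing on $\DD_\kappa$ over $\Q$, and likewise on $\DD_\Sigma$. For symbols $\Phi_1,\Phi_2$ of level $\Gamma$, use it to form the cup product of $\Phi_1$ with the pullback of $\Phi_2$ under $\tau\mapsto-1/Np\tau$. Let $[\Phi_1,\Phi_2]$ be this cup product divided by the index of $\pm\Gamma$ in $\Gamma_0(Np)$. The pairing is $\cO(\Sigma)$-bilinear and compatible with specialisation, and the Hecke operators are self-adjoint for it (\cite{Kim06}, \cite[Ch.~9]{Bel21}).

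If $\bk(\kappa)=k\in\Z_{\geq 0}$, the kernel is locally polynomial of degree $k$ in $z$. In the notation of \S\ref{sec:local}, this gives
\begin{equation}\label{eq:killJ}
[J^+,\,M^-/\pi M^-]=0.
\end{equation}

In weight $z^k$ the pairing factors through classical symbols. The involution $\iota$ reverses orientation and preserves the kernel, and $[\Phi_f,\Phi_f]=0$. So $[\Phi_f^+,\Phi_f^-]=\frac12[\Phi_f|\iota,\Phi_f]$. The symbol $\Phi_f|\iota$ is given by integrating $-\overline{f^*(\tau)}\zeta(-\bar\tau)\,d\bar\tau$, and the value of the kernel at $(-\bar\tau,1/Np\tau)$ is $(2iy/\tau)^k$. Therefore
\begin{equation}\label{eq:kim}
[\Phi_f^+,\Phi_f^-]=\pm\frac{(2i)^{k+1}}{2Np}\,\langle f^*,f|W_{Np}\rangle_{Np}.
\end{equation}

\subsection{A formula for the Mellin transform}
Fix a Hecke character $\varphi$ of conductor $\ff|p^\infty$ and infinity type $(a,b)\geq(0,0)$. Put
\[
j=\min(a,b),\qquad w=|a-b|+1,\qquad D=d\Nm(\ff),\qquad M=NpD.
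\]
Let $g=\sum b_nq^n$ be the theta series of $\fa\mapsto\varphi(\fa)\Nm(\fa)^{\max(a,b)}$. It has weight $w$ and level $D$. Let $\psi$ be the product of its nebentypus with $\varepsilon$, viewed as a character modulo $M$. Define $g'$ by $g'|W_M=g$. For $\lambda=k+2-w-2j$, put
\[
\bE_\lambda=\tfrac12L(1-\lambda,\psi)+\sum_{n\geq1}\sum_{e|n}\psi(e)e^{\lambda-1}q^n.
\]
As $p|M$, these series are specialisations of an overconvergent family $\bE$. It is regular wherever $\bk\neq w+2j-2$.

Recall the Rankin--Cohen bracket of forms of weights $w$ and $\lambda$:
\[
[h_1,h_2]_j=\sum_{i=0}^j(-1)^i\binom{j+w-1}{j-i}\binom{j+\lambda-1}{i}\,\Theta^ih_1\cdot\Theta^{j-i}h_2.
\]
By \cite{Zag94}, it is a universal polynomial in the weights, the level one series $E_4$, and the iterated Serre derivatives of $h_1$ and $h_2$. The Serre derivative preserves overconvergence (\cite{CGJ95}; see \cite{Urb14} for families). So $[g',\bE]_j$ is an overconvergent family. Define
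\[
H=D^{-1}\Tr\big([g',\bE]_j(\tau/D)\big),
\]
where $\Tr$ is the trace, with character $\varepsilon$, from $\Gamma_0(Np)\cap\Gamma^0(D)$ to $\Gamma_0(Np)$. The operator applied to the bracket is the composite of $U_p^{v_p(D)}$ with a Hecke correspondence prime to $p$. Hence $H$ is an overconvergent family of tame level $N$.

At each generic point of $\UU$, take the corresponding eigencomponent of $H$, and let $\eta_H$ be its coefficient of $q$. This defines a meromorphic function $\eta_H$ on $\UU$.

\begin{proposition}\label{prop:RS}
For $\Psi_K=\BC(\Psi^+\otimes\Psi^-)$ we have the identity of meromorphic functions
\[
P(\varphi)\Mel(\Psi_K)(\varphi)=\pm2\omega A(\varphi,1)\alpha_\ff^{-1}M^{-j}\Big(\prod_{\p|p}Z_\p(\varphi)\Big)\cdot\binom{\bk}{j}^{-1}\eta_H\,[\Psi^+,\Psi^-].
\]
\end{proposition}

\begin{proof}
It suffices to check this at very classical points $f$ of large weight. By \eqref{eq:intK} and \eqref{eq:spBC}, we must show that
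\begin{equation}\label{eq:RSclassical}
P(\varphi)\Lambda(\fK,\varphi)=\pm2M^{-j}\binom kj^{-1}\eta_H(f)\,[\Phi_f^+,\Phi_f^-].
\end{equation}
Comparing Euler factors, we see that $P(\varphi)L(\fK,\varphi)$ is the value at $s=w+j$ of $L(2s-k-w,\psi)\sum a_n(f)b_nn^{-s}$. Put
\[
E_\lambda(\tau,s)=\sum_{(c,e)\neq(0,0)}\psi(e)\,y^s(cM\tau+e)^{-\lambda}|cM\tau+e|^{-2s},
\]
and let $\delta$ be the Maass--Shimura operator. We use three standard formulas. They come from unfolding, from termwise differentiation, and from the Fourier expansion, respectively (see \cite{Shi76}, \cite[\S7.2]{Miy}):
\begin{align*}
\langle f^*,\,gE_{\lambda+2j}(\cdot,1-\lambda-j)\rangle_M&=2(4\pi)^{-w-j}(w+j-1)!\;P(\varphi)L(\fK,\varphi),\\
E_{\lambda+2j}(\cdot,1-\lambda-j)&=(-4\pi)^j\,(j!)^{-1}\,\delta^jE_\lambda(\cdot,1-\lambda),\\
E_\lambda(\cdot,1-\lambda)&=2\pi M^{-1}(2i)^\lambda\,\bE_\lambda|W_M.
\end{align*}
We have $\delta(h|W_M)=M^{-1}(\delta h)|W_M$ and $a!\,b!=j!\,(w+j-1)!$. Combining these facts gives
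\[
P(\varphi)\Lambda(\fK,\varphi)=\pm(2i)^{k+1}M^{-1-j}\,\langle f^*,(g'\,\delta^j\bE_\lambda)|W_M\rangle_M.
\]

The bracket is unchanged if $\Theta$ is replaced by $\delta$. Modulo the image of $\delta$, which is orthogonal to cusp forms, we have $\delta^ig'\cdot\delta^{j-i}\bE_\lambda\equiv(-1)^ig'\delta^j\bE_\lambda$. Vandermonde's identity then gives $[g',\bE_\lambda]_j\equiv\binom kjg'\delta^j\bE_\lambda$. Since $h|W_M=h(\tau/D)|W_{Np}$, the last Petersson product equals $D\binom kj^{-1}\langle f^*,H_k|W_{Np}\rangle_{Np}$, where $H_k$ is the specialisation of $H$ at $z^k$.

The functional $h\mapsto\langle f^*,h|W_{Np}\rangle_{Np}$ factors through the projection to the $f$-eigenspace. So its value on $H_k$ is $\eta_H(f)\langle f^*,f|W_{Np}\rangle_{Np}$. Now \eqref{eq:RSclassical} follows from \eqref{eq:kim}.
\end{proof}

\subsection{Cancellation of poles}

\begin{proposition}\label{prop:nopole}
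The function $\binom{\bk}{j}^{-1}\eta_H\,[\Psi^+,\Psi^-]$ is regular at every $x\in\UU$ with $\bk(\kappa_x)\neq w+2j-2$.
\end{proposition}

\begin{proof}
We use the notation of \S\ref{sec:local}, so that $\Psi^\pm\in M^\pm\otimes_RT$. For $G\in S$, define $\lambda_G:T\to R$ by $\lambda_G(t)=a_1(tG)$, and put
\[
\Phi_G=(1\otimes\lambda_G)(\Psi^+)\in M^+.
\]
The two actions of $T$ agree on $\Psi^+$, so $G\mapsto\Phi_G$ is $T$-linear.

Now let $G$ be the image of $H$ in $S$. Over an algebraic closure of $\mathrm{Frac}(R)$ we have $\lambda_G=\sum_y\eta_H(y)\,y$, where $y$ runs over the characters of $T$. Thus $\Phi_G=\sum_y\eta_H(y)\Psi_y^+$. Distinct eigenspaces are orthogonal, so
\begin{equation}\label{eq:integral}
\eta_H\,[\Psi^+,\Psi^-]=[\Phi_G,\Psi^-]\in T.
\end{equation}
This finishes the proof unless $\bk(\kappa_x)=k$ is an integer with $0\le k<j$. In that case $\binom{\bk}{j}$ is a uniformiser of $R$, and we must show that \eqref{eq:integral} lies in $\pi T$.

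Write $X$ and $Y$ for the actions of $\Theta$ on $h_1$ and on $h_2$. The hypergeometric expression for the Jacobi polynomials shows that the bracket of order $j$ is given by the operator
\[
\binom{j+w-1}{j}(X+Y)^j\,{}_2F_1\Big(-j,\ j+w+\lambda-1;\ w;\ \frac{X}{X+Y}\Big).
\]
Put $j'=j-k-1\geq0$. At $\kappa_x$ we have $j+w+\lambda-1=-j'$ and $j'+w+\lambda-1=-j$. The function ${}_2F_1$ is symmetric in its first two arguments. Hence in this weight $[g',\bE]_j$ is a constant multiple of $\Theta^{k+1}[g',\bE]_{j'}$.

Hecke correspondences commute with $\Theta^{k+1}$ up to scalars, so $G\bmod\pi$ lies in $J$. The image of $J$ under $G\mapsto\Phi_G$ is a submodule of $M^+/\pi M^+$, of dimension at most $\dim J^+$ by \eqref{eq:dimJ}. By Lem.~\ref{lem:local}, it is contained in $J^+$. We conclude by \eqref{eq:killJ}.
\end{proof}

\section{Three-variable and critical $p$-adic $L$-functions}

Fix $x\in\UU$ and generators $\Psi^\pm$ of $\EE^\pm$ near $x$, and put $\Psi_K=\BC(\Psi^+\otimes\Psi^-)$. Keep the notation of \S\ref{sec:local}. Let $Q=T[1/\pi]$ be the total ring of fractions of $T$, and let $M_K=\Symb_K(\DD_\Sigma)^{\le h}\otimes_{\cO(\Sigma)}R$, a finite free $R$-module. Then $\Psi_K\in M_K\otimes_RQ$.

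\begin{lemma}\label{lem:melreg}
The distribution $\Mel(\Psi_K)$ takes values in $T$.
\end{lemma}

\begin{proof}
Its reduction $\mu$ modulo $T$ is a distribution on $\Cl_K(p^\infty)$ with values in $\pi^{-n}T/T$ for some $n$. This space is finite-dimensional over $L$.

Let $\varphi$ be an everywhere unramified Hecke character of infinity type $\ge(0,0)$. Each $P_q$ has constant term $1$, so $P(\varphi\Nm^i)$ is a unit in $T$ for all large $i$. By Props.~\ref{prop:RS} and \ref{prop:nopole}, we have $\mu(\varphi\Nm^i)=0$ for all large $i$. The characters $z^i$ with $i$ large are Zariski-dense in $\XX(\Z_p^\times)$, so $\mu(\varphi)=0$.

These characters $\varphi$ span the functions that are polynomial in $z$ and $\bar z$ on each fibre of $\Cl_K(p^\infty)\to\Cl_K$. Such functions are dense among the locally analytic ones, so $\mu=0$.
\end{proof}

\begin{theorem}\label{thm:period}
The map $\BC$ is an isomorphism $\EE^+\otimes\EE^-\cong\EE_K$ on $\UU$, and $\Psi_{K,x}\neq0$ for every $x\in\UU$. The relation \eqref{eq:spBC} holds at every classical point of level $\Gamma$.
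\end{theorem}

\begin{proof}
Suppose that $\Psi_K\notin M_K\otimes_RT$. Its image in $M_K\otimes_R(Q/T)$ generates a non-zero $T$-module of finite length. So there is $t\in T$ such that the image of $t\Psi_K$ is non-zero and killed by the maximal ideal $\m_x$. This image lies in
\[
M_K\otimes_R(Q/T)[\m_x]=(M_K/\pi M_K)\otimes_L(Q/T)[\m_x].
\]
Applying a suitable linear form to the second factor, we obtain a non-zero class in $\Symb_K(\DD_{\kappa_x})$ with the base-change eigenvalues of $x$. Its Mellin transform is zero by Lem.~\ref{lem:melreg}. This contradicts Cor.~\ref{cor:inj}, by condition (a). So $\Psi_K$ is regular at $x$.

Next, apply Thm.~\ref{thm:twists} to $\Psi_x^\pm$, once with $\theta=1$ and once with $\theta=\chi$. We obtain $j$ and $\eta$ for which the right side of \eqref{eq:twisted} is non-zero at $x$. Hence the linear form $\Mel^\phi(-)(\Nm^j)$ on $\EE_K$ sends $\Psi_K$ to a unit at $x$. In particular $\Psi_{K,x}\neq0$. The linear form is injective near $x$, because $\EE_K$ is torsion-free of generic rank one. So $\Psi_K$ generates $\EE_K$ at $x$.

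Finally, let $x$ be a classical point $f$ of level $\Gamma$, and write $\spe(\Psi_{K,x})=c\,\Phi_{\fK}$. We may now specialise \eqref{eq:artin} at $x$. Choosing $\xi$ with $\Lambda_f(\xi)\ne0$, we read off from \eqref{eq:artinconst} that $c=\omega(x)c_x^+c_x^-$.
\end{proof}

\begin{proof}[Proof of Thms.~\ref{A} and \ref{B}]
Let $\LL_{p,K}^\phi$ be the Amice transform of $\Mel^\phi(\BC(\Psi^+\otimes\Psi^-))$. It is analytic by Thm.~\ref{thm:period}, and the interpolation formula follows from \eqref{eq:spBC} and \eqref{eq:intK}. This proves Thm.~\ref{A}.

We have $L_p(x_{/K})=\Mel(\Psi_{K,x})$, which is non-zero by Cor.~\ref{cor:inj}. If $x$ is critical of level $\Gamma$, then $c_x^+c_x^-=0$. So all the interpolated values vanish. Moreover, the non-zero eigenclass $\Psi_{K,x}$ is killed by $\spe$, which means that the base-change is critical.
\end{proof}

\begin{remark}
At every point of $\UU$, including classical points whose nebentypus is ramified at $p$, our function specialises to the Mellin transform of a non-zero eigenclass. Whenever the Bianchi eigenspace is a line, as it is in the cases treated in \cite{Wil17,BW21}, we therefore recover the known $p$-adic $L$-function up to a non-zero scalar.
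\end{remark}

\section{Factorisation of base-change $p$-adic $L$-functions}

\subsection{Proof of Thm.~\ref{C}}
The identity is \eqref{eq:artin}, both sides of which are now known to be analytic.

Suppose that $p\le3$. Then $\XX(\Z_p^\times)$ is the union of two discs, one for each sign. The symbols $\Psi_x^\pm$ and $(\Psi_x^\pm)_{\chi^p}$ are $U_p$-eigenvectors, and they are non-zero by Lem.~\ref{lem:ihara}. By Prop.~\ref{prop:untwisted}, each has non-zero Mellin transform, supported on the disc of its own sign. So on each disc, both factors on the right of \eqref{eq:artin} are non-zero at $x$, and so is their product.\qed

\subsection{Proof of Thm.~\ref{D}}
An ordinary eigensymbol has a primitive multiple. So we can write $\BC(\Psi_f^+\otimes\Psi_f^-)=c\,\Psi_0$ with $\Psi_0$ primitive, and we must show that $|c|=1$.

Apply Thm.~\ref{thm:twists} over the residue field to the reductions of $\Psi_f^\pm$. For a suitable $\eta$ and $j=0$, the right side of \eqref{eq:twisted} is a unit at $f$. As $b(f)$ is a unit and $\Mel^\phi(\Psi_0)$ is integral, we get $|c|\geq1$.

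By Cor.~\ref{cor:inj} over the residue field, the measure $\Mel(\Psi_0)$ has non-zero reduction. Our hypotheses give $\Cl_K(p^\infty)\cong\Delta\times\Z_p^2$, with $\Delta$ of order prime to $p$. Let $\varphi$ run over the finite order characters that are wildly ramified at each $\p|p$. Weierstrass preparation, applied to one variable at a time, shows that $\sup_\varphi|\Mel(\Psi_0)(\varphi)|=1$. It thus suffices to prove that $|c\Mel(\Psi_0)(\varphi)|\le1$ for these $\varphi$.

For such a $\varphi$ we have $w=1$, $j=0$ and $P=Z_\p=1$. Put $G=A(\varphi,1)H_k$. The weight map is \'etale at $f$, so we may specialise Prop.~\ref{prop:RS} there. This gives
\[
|c\Mel(\Psi_0)(\varphi)|=\big|\eta_G(f)\,[\Psi_f^+,\Psi_f^-]\big|,
\]
where $\eta_G(f)f$ is the $f$-component of $G$.

We claim that $G$ has $p$-integral $q$-expansion. The root number of $\varphi$ is a root of unity, because $\varphi$ is wildly ramified wherever it is ramified. So $|A(\varphi,1)|=|D|^{1/2}$, and by the functional equation of $g$, the form $g'$ is a root of unity times $D^{-1/2}g^*(Np\tau)$. The conductor of $\psi$ is divisible by $d$, so it is not a power of $p$, and $\bE_{k+1}$ is $p$-integral. Finally, $U_p$ and the prime-to-$p$ correspondences preserve $p$-integrality. This proves the claim.

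Enlarge $\cO$ to contain the coefficients of $G$. Let $\mathbb T$ be the full Hecke algebra over $\cO$ of level $\Gamma$ and weight $k+2$, localised at the maximal ideal of $f$. Let $\mathbb M$ be the corresponding localisation of the plus symbols with values in $\cO$-valued measures. Since $\bar\rho_f$ is irreducible, ordinary and $p$-distinguished, $\Hom_\cO(\mathbb M,\cO)$ is free of rank one over $\mathbb T$. This follows from \cite[Thm.~2.1]{Wiles95} and Hida theory; see \cite[\S3]{EPW06}.

An isomorphism $\Hom_\cO(\mathbb M,\cO)\cong\mathbb T$ is an element $\widetilde\Psi\in\mathbb M\otimes_\cO\mathbb T$ on which the two actions of $\mathbb T$ agree. Its specialisation at $f$ is primitive, so we may assume that it is $\Psi_f^+$. Replace $G$ by its $\mathbb T$-component, which is still integral, and put $\lambda_G(t)=a_1(tG)$. Then $\Phi_G=(1\otimes\lambda_G)(\widetilde\Psi)$ lies in $\mathbb M$, and its $f$-component is $\eta_G(f)\Psi_f^+$. As in \eqref{eq:integral},
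\[
\eta_G(f)\,[\Psi_f^+,\Psi_f^-]=[\Phi_G,\Psi_f^-].
\]
The right side lies in $\cO$: the kernel of the pairing is integral, and $p$ divides neither the orders of the torsion elements of $\Gamma$ nor its index in $\Gamma_0(Np)$. Hence $|c|\le1$, and so $|c|=1$. The remaining assertions follow from Thm.~\ref{C} and the non-vanishing of the reduction of $\Mel(\Psi_0)$.\qed

\small
\begin{thebibliography}{Wiles95}\setlength{\itemsep}{0pt}

\bibitem[BW21]{BW21} D.~Barrera Salazar and C.~Williams, \emph{Families of Bianchi modular symbols: critical base-change $p$-adic $L$-functions and $p$-adic Artin formalism}, with an appendix by C.~Wang-Erickson, Selecta Math. 27 (2021); arXiv:1808.09750.

\bibitem[Bel12]{Bel12} J.~Bella\"iche, \emph{Critical $p$-adic $L$-functions}, Invent. Math. 189 (2012).

\bibitem[Bel21]{Bel21} J.~Bella\"iche, \emph{The Eigenbook}, Birkh\"auser, 2021.

\bibitem[BC09]{BC09} J.~Bella\"iche and G.~Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque 324 (2009).

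\bibitem[BetW21]{BetW21} A.~Betina and C.~Williams, \emph{Arithmetic of $p$-irregular modular forms: families and $p$-adic $L$-functions}, Mathematika 67 (2021); arXiv:2011.02331.

\bibitem[BL]{BL} K.~B\"uy\"ukboduk and A.~Lei, \emph{Iwasawa theory of twists of elliptic modular forms over imaginary quadratic fields at inert primes}, arXiv:2008.08411.

\bibitem[CGJ95]{CGJ95} R.~Coleman, F.~Gouv\^ea and N.~Jochnowitz, \emph{$E_2$, $\Theta$, and overconvergence}, Int. Math. Res. Not. (1995).

\bibitem[Dis]{Dis} D.~Disegni, \emph{$p$-adic $L$-functions via local-global interpolation: the case of $\GL_2\times\mathrm{GU}(1)$}, arXiv:2102.02591.

\bibitem[EPW06]{EPW06} M.~Emerton, R.~Pollack and T.~Weston, \emph{Variation of Iwasawa invariants in Hida families}, Invent. Math. 163 (2006).

\bibitem[Han17]{Han17} D.~Hansen, \emph{Universal eigenvarieties, trianguline Galois representations, and $p$-adic Langlands functoriality}, J. reine angew. Math. 730 (2017).

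\bibitem[HY]{HY} W.~He and X.~Yan, \emph{Cusp distribution and $\ell$-divisibility of cyclotomic $L$-values}, arXiv:2612.21606.

\bibitem[Hid85]{Hid85} H.~Hida, \emph{A $p$-adic measure attached to the zeta functions associated with two elliptic modular forms I}, Invent. Math. 79 (1985).

\bibitem[JS76]{JS76} H.~Jacquet and J.~Shalika, \emph{A non-vanishing theorem for zeta functions of $\GL_n$}, Invent. Math. 38 (1976).

\bibitem[Kim06]{Kim06} W.~Kim, \emph{Ramification points on the eigencurve and the two variable symmetric square $p$-adic $L$-function}, PhD thesis, Berkeley, 2006.

\bibitem[Kwo]{Kwo} J.~Kwon, \emph{Bianchi modular symbols and $p$-adic $L$-functions}, arXiv:2108.05592.

\bibitem[Loe18]{Loe18} D.~Loeffler, \emph{A note on $p$-adic Rankin--Selberg $L$-functions}, Canad. Math. Bull. 61 (2018).

\bibitem[MTT86]{MTT86} B.~Mazur, J.~Tate and J.~Teitelbaum, \emph{On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer}, Invent. Math. 84 (1986).

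\bibitem[Miy]{Miy} T.~Miyake, \emph{Modular forms}, Springer, 1989.

\bibitem[NT23]{NT23} J.~Newton and J.~Thorne, \emph{Adjoint Selmer groups of automorphic Galois representations of unitary type}, J. Eur. Math. Soc. 25 (2023).

\bibitem[Roh84]{Roh84} D.~Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic towers}, Invent. Math. 75 (1984).

\bibitem[Ser70]{Ser70} J.-P.~Serre, \emph{Le probl\`eme des groupes de congruence pour $\SL_2$}, Ann. of Math. 92 (1970).

\bibitem[Shi76]{Shi76} G.~Shimura, \emph{The special values of the zeta functions associated with cusp forms}, Comm. Pure Appl. Math. 29 (1976).

\bibitem[TU]{TU} J.~Tilouine and E.~Urban, \emph{Integral period relations and congruences}, arXiv:1811.11166.

\bibitem[Urb14]{Urb14} E.~Urban, \emph{Nearly overconvergent modular forms}, in Iwasawa Theory 2012, Springer, 2014.

\bibitem[Was78]{Was78} L.~Washington, \emph{The non-$p$-part of the class number in a cyclotomic $\Z_p$-extension}, Invent. Math. 49 (1978).

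\bibitem[Wiles95]{Wiles95} A.~Wiles, \emph{Modular elliptic curves and Fermat's last theorem}, Ann. of Math. 141 (1995).

\bibitem[Wil17]{Wil17} C.~Williams, \emph{$P$-adic $L$-functions of Bianchi modular forms}, Proc. Lond. Math. Soc. 114 (2017).

\bibitem[Zag94]{Zag94} D.~Zagier, \emph{Modular forms and differential operators}, Proc. Indian Acad. Sci. Math. Sci. 104 (1994).

\end{thebibliography}

\end{document}
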